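\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, microtype, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathcal{C}}

\title{A bound for greedy clique decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The edges of any graph on $n$ vertices can be partitioned into cliques whose orders add up to at most $n^2/2$. Winkler conjectured that this bound holds for every partition obtained by removing maximal cliques one at a time. We do not settle the conjecture, but we prove it with $0.51n^2$ in place of $n^2/2$, for all graphs and all $n$. We also prove the exact bound, in a stronger form, for a class of partitions that includes the two cases settled by McGuinness.
\end{abstract}

\section{Introduction} \label{sec:introduction}

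Let $G=(V,E)$ be a graph on $n$ vertices. A \emph{clique decomposition} of $G$ is a sequence $\CC=(C_1,\ldots,C_m)$ of cliques, each of order at least $2$, such that every edge lies in exactly one of them. Its \emph{weight} is
\[ W(\CC)=\sum_{i=1}^m |C_i|. \]
Erd\H{o}s, Goodman and P\'osa~\cite{EGP} showed that $G$ always has a clique decomposition with $m\le n^2/4$. Katona and Tarj\'an conjectured that one can even achieve $W(\CC)\le n^2/2$, and this was proved by Gy\H{o}ri and Kostochka~\cite{GK}, Chung~\cite{C} and Kahn~\cite{K}. The graph $K_{n/2,n/2}$ shows that both bounds are sharp.

Write $G_i$ for the graph on $V$ that remains after deleting the edges of $C_1,\ldots,C_{i-1}$. The decomposition is \emph{greedy} if
\begin{equation} \label{eq:greedy}
C_i \textrm{ is an inclusion-maximal clique of } G_i \textrm{ for every } 1\le i\le m.
\end{equation}
Winkler conjectured (see~\cite{M1,M2}) that every greedy decomposition satisfies both of the above bounds. McGuinness~\cite{M1} proved the bound $m\le n^2/4$. By \emph{Winkler's conjecture} we mean the stronger assertion, that $W(\CC)\le n^2/2$. McGuinness established it in two cases.

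\begin{theorem}[\cite{M2,M3}] \label{thm:mcg}
Let $\CC$ be a greedy clique decomposition of a graph $G$ on $n$ vertices. If $G$ is $K_4$-free, or if each $C_i$ is a clique of maximum order in $G_i$, then $W(\CC)\le n^2/2$.
\end{theorem}

For arbitrary greedy decompositions, the best earlier bound that we are aware of is $\frac58n^2$, also due to McGuinness. One difficulty is that condition~(\ref{eq:greedy}) may be lost when a vertex is deleted from the graph and from the cliques containing it. Another is that the value $n^2/2$ is attained by graphs that are far from bipartite. For example, for even $n\ge4$, let $G$ be the complete graph on $x_1,\ldots,x_{n/2},y_1,\ldots,y_{n/2}$ minus the edges $x_iy_i$. Removing the clique of all the $x_i$, then the clique of all the $y_i$, and then the remaining edges one by one, gives a greedy decomposition of weight $n+2\cdot\frac n2(\frac n2-1)=\frac{n^2}2$.

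Our main result comes within two percent of the conjectured bound, with no assumption on the graph or on the choice of the cliques.

\begin{theorem} \label{thm:main}
Let $\CC$ be a greedy clique decomposition of a graph on $n$ vertices. Then
\[ W(\CC)\le\frac{51}{100}\,n^2. \]
\end{theorem}

This falls short of Winkler's conjecture, which remains open. We can prove the exact bound under an additional assumption, and then more is true. Let $t(v)$ denote the number of cliques of $\CC$ containing the vertex $v$, so that $W(\CC)=\sum_{v\in V}t(v)$.

\begin{theorem} \label{thm:exact}
Let $\CC=(C_1,\ldots,C_m)$ be a greedy clique decomposition of a graph on $n$ vertices. Suppose that for some $0\le\ell\le m$ the following hold:
\begin{enumerate}
\item[(a)] for $i\le\ell$, the clique $C_i$ has maximum order in $G_i$;
\item[(b)] for $i>\ell$, either $|C_i|=2$ or $C_i$ is a maximal clique of $G_{\ell+1}$.
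\end{enumerate}
Let $t_1\ge\cdots\ge t_n$ be the numbers $t(v)$ in nonincreasing order. Then $t_j+t_{n+1-j}\le n$ for every $1\le j\le n$. In particular, $W(\CC)\le n^2/2$.
\end{theorem}

The choice $\ell=m$ strengthens the second case of Theorem~\ref{thm:mcg}. The choice $\ell=0$ confirms Winkler's conjecture whenever the cliques of order at least $3$ are maximal already in $G$. This is automatic if $G$ is $K_4$-free, but it allows graphs of any clique number.

Clique decompositions were studied in~\cite{EGP} as a way to represent graphs by intersections of sets, the vertex $v$ being assigned the set $A_v=\{i:\,v\in C_i\}$. In that language, Theorem~\ref{thm:main} reads as follows.

\begin{corollary} \label{cor:sets}
Let $A_1,\ldots,A_n\subseteq\{1,\ldots,m\}$ cover each element at least twice, and satisfy $|A_u\cap A_v|\le1$ for $u\ne v$. Suppose that for every $z$ and every $i\in\{1,\ldots,m\}\setminus A_z$ there is a $w$ with $i\in A_w$ and $A_z\cap A_w\subseteq\{1,\ldots,i-1\}$. Then
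\[ \sum_{v=1}^n|A_v|\le\frac{51}{100}\,n^2. \]
\end{corollary}

\section{Proofs} \label{sec:proofs}

We first fix some notation and prove three lemmas. Throughout, $\CC=(C_1,\ldots,C_m)$ is a greedy clique decomposition of a graph $G=(V,E)$ on $n$ vertices. Note that two distinct cliques of $\CC$ share at most one vertex.

For distinct $u,v\in V$, define the \emph{time} $T(uv)$ to be the index $i$ with $u,v\in C_i$ if $uv$ is an edge, and to be $0$ otherwise. Condition~(\ref{eq:greedy}) then says:
\begin{equation} \label{eq:witness}
\textrm{for every $i$ and every $z\notin C_i$, there is a $w\in C_i$ with $T(zw)<i$.}
\end{equation}
For $v\in C_i$ we put
\[ e_i(v)=|\{j<i:\,v\in C_j\}|,\qquad d_i(v)=\sum_{j>i:\ v\in C_j}(|C_j|-1). \]
Thus $e_i(v)$ counts the \emph{cliques} at $v$ removed before $C_i$, whereas $d_i(v)$ counts the \emph{edges} at $v$ removed after $C_i$.

If $|C_i|=k$, then the maximality of $C_i$ gives $\sum_{v\in C_i}d_i(v)\le(k-1)(n-k)$, a count familiar from the proof of Tur\'an's theorem. Our key lemma adds a term for the earlier cliques to the left-hand side, without increasing the right-hand side.

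\begin{lemma} \label{lem:clique}
If $|C_i|=k$, then
\[ \sum_{v\in C_i}\left(\Bigl(2-\frac2k\Bigr)e_i(v)+d_i(v)\right)\le(k-1)(n-k). \]
\end{lemma}

\begin{proof}
For $v\in C_i$ and $w\notin C_i$, define the rank
\[ \rho(v,w)=|\{v'\in C_i:\,T(v'w)<T(vw)\}|. \]
For a fixed $w$, each unordered pair of vertices of $C_i$ contributes at most $1$ to $\sum_{v\in C_i}\rho(v,w)$. Hence the sum of all the ranks is at most $\binom k2(n-k)$.

Consider first the pairs $(v,w)$ with $T(vw)>i$. Fix $w$, and let $r$ be the number of such pairs. By~(\ref{eq:witness}) we have $r\le k-1$. The times of these $r$ pairs are distinct, and exceed the times of the other $k-r$ pairs. Their ranks are therefore $k-1,\ldots,k-r$, and add up to $r(2k-1-r)/2\ge rk/2$. Summing over $w$, we see that the pairs of time greater than $i$ have total rank at least $\frac k2\sum_{v\in C_i}d_i(v)$.

Next, let $v\in C_i\cap C_j$ with $j<i$. Each $v'\in C_i\setminus\{v\}$ lies outside $C_j$, so~(\ref{eq:witness}) provides a $w\in C_j$ with $T(v'w)<j$. Since $T(v'v)=i>j$, we have $w\ne v$. Thus $w\notin C_i$ and $T(v'w)<T(vw)$. It follows that
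\[ \sum_{w\in C_j\setminus\{v\}}\rho(v,w)\ge k-1. \]
Different choices of $(v,j)$ involve different pairs $(v,w)$. So the pairs of time less than $i$ have total rank at least $(k-1)\sum_{v\in C_i}e_i(v)$. Altogether,
\[ (k-1)\sum_{v\in C_i}e_i(v)+\frac k2\sum_{v\in C_i}d_i(v)\le\binom k2(n-k), \]
and multiplying by $2/k$ gives the lemma.
\end{proof}

Since $t(v)\le1+e_i(v)+d_i(v)$ for $v\in C_i$, the case $k=2$ yields
\begin{equation} \label{eq:pair}
t(u)+t(v)\le n\quad\textrm{whenever }\{u,v\}\textrm{ is a clique of }\CC.
\end{equation}
This special case goes back to McGuinness~\cite{M1}.

The following estimate will control the contribution of the cliques of order at least $4$.

\begin{lemma} \label{lem:series}
Let $u_k=k(k-1)$. Then
\[ \sum_{k\ge4}\frac1{u_k(u_k+2)}<\frac1{90}. \]
\end{lemma}

\begin{proof}
We have
\[ \frac1{u_k(u_k+2)}<\frac{3u_k+1}{3u_k^3}=\frac13\left(\frac1{(k-1)^3}-\frac1{k^3}\right). \]
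Using this for $k\ge6$, and the exact terms for $k=4,5$, bounds the sum by
\[ \frac1{168}+\frac1{440}+\frac1{375}<0.0060+0.0023+0.0027=0.011<\frac1{90}. \qedhere \]
\end{proof}

Let $h(v)$ be the number of cliques of $\CC$ of order $2$ containing $v$, and let $s(v)$ be the number of those of order at least $3$. Thus $t(v)=h(v)+s(v)$. Adding up Lemma~\ref{lem:clique} over the cliques of order at least $3$ leads to an inequality that involves only these two counts.

\begin{lemma} \label{lem:sum}
We have
\[ \sum_{v\in V}\left(h(v)s(v)+\frac53s(v)^2-\frac23ns(v)\right)\le\frac{n^3}{180}. \]
\end{lemma}

\begin{proof}
Split the right-hand side of Lemma~\ref{lem:clique} equally among the $k$ vertices of the clique, each receiving $(1-\frac1k)n-(k-1)$. Summing over the cliques of order at least $3$, we get $\sum_{v\in V}Q(v)\le0$, where
\[ Q(v)=\sum_{i:\ v\in C_i,\ |C_i|\ge3}\left(\Bigl(2-\frac2{|C_i|}\Bigr)e_i(v)+d_i(v)+(|C_i|-1)-\Bigl(1-\frac1{|C_i|}\Bigr)n\right). \]
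Fix $v$, and write $h=h(v)$ and $s=s(v)$. It suffices to show that
\begin{equation} \label{eq:Q}
Q(v)\ge hs+\frac53s^2-\frac23ns-\frac{n^2}{180}.
\end{equation}

Let $k_1,\ldots,k_s$ be the orders of the cliques appearing in $Q(v)$, listed by time of removal. A clique of order $2$ at $v$ contributes at least $1$ to each of the $s$ summands: through $d_i(v)$ if it comes after $C_i$, and through $e_i(v)$, whose coefficient exceeds $1$, if it comes before. For $1\le p<q\le s$, the $p$-th clique contributes $2-2/k_q$ to the $q$-th summand, and the $q$-th clique contributes $k_q-1$ to the $p$-th summand. These two contributions add up to $f(k_q)$, where
\[ f(k)=k+1-\frac2k. \]
The function $f$ is increasing, and $k-1\ge f(k)/2$ for $k\ge3$. Hence
\begin{align}
Q(v)&\ge hs+\sum_{p<q}f(k_q)+\sum_{p=1}^s(k_p-1)-n\sum_{p=1}^s\Bigl(1-\frac1{k_p}\Bigr)\notag\\
&\ge hs+\frac12\sum_{p=1}^s\sum_{q=1}^sf(\min\{k_p,k_q\})-n\sum_{p=1}^s\Bigl(1-\frac1{k_p}\Bigr). \label{eq:min}
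\end{align}

Let $s_k$ be the number of indices $p$ with $k_p\ge k$. Exactly $s_k^2$ ordered pairs $(p,q)$ have $\min\{k_p,k_q\}\ge k$. Since $f(3)=\frac{10}3$ and $f(k)-f(k-1)=1+\frac2{u_k}$, we obtain
\[ \sum_{p=1}^s\sum_{q=1}^sf(\min\{k_p,k_q\})=\frac{10}3s^2+\sum_{k\ge4}\Bigl(1+\frac2{u_k}\Bigr)s_k^2. \]
In the same way,
\[ \sum_{p=1}^s\Bigl(1-\frac1{k_p}\Bigr)=\frac23s+\sum_{k\ge4}\frac{s_k}{u_k}. \]
Substituting these in~(\ref{eq:min}) gives
\[ Q(v)\ge hs+\frac53s^2-\frac23ns+\sum_{k\ge4}\frac{(u_k+2)s_k^2-2ns_k}{2u_k}. \]
Completing the square shows that $(u_k+2)s_k^2-2ns_k\ge-n^2/(u_k+2)$. By Lemma~\ref{lem:series}, the last sum is therefore at least $-n^2/180$. This proves~(\ref{eq:Q}).
\end{proof}

Theorem~\ref{thm:main} comes from combining two constraints. Inequality~(\ref{eq:pair}) says that the average of $t(v)$ is at most $n/2$ when the vertices are weighted by $h(v)$. For the unweighted average to be much larger, there would have to be many vertices with small $h(v)$ and large $s(v)$, and Lemma~\ref{lem:sum} prevents this.

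\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v$ be a uniformly random vertex, and put $x=h(v)/n$ and $y=s(v)/n$. Then $W(\CC)=n^2\,\mathbb E[x+y]$. Summing~(\ref{eq:pair}) over the cliques of order $2$ gives $\sum_{v\in V}h(v)(t(v)-n/2)\le0$, that is,
\begin{equation} \label{eq:first}
\mathbb E\Bigl[x\Bigl(x+y-\frac12\Bigr)\Bigr]\le0.
\end{equation}
Lemma~\ref{lem:sum} says that
\begin{equation} \label{eq:second}
\mathbb E\Bigl[xy+\frac53y^2-\frac23y\Bigr]\le\frac1{180}.
\end{equation}
The following identity is verified by expanding its right-hand side:
\begin{align*}
x+y={}&\frac12+\frac1{150}+\frac{12}5\,x\Bigl(x+y-\frac12\Bigr)+\frac35\Bigl(xy+\frac53y^2-\frac23y\Bigr)\\
&-\Bigl(\frac32x+y-\frac7{10}\Bigr)^2-\frac3{20}\Bigl(x-\frac13\Bigr)^2.
\end{align*}
We discard the two squares, take expectations, and apply~(\ref{eq:first}) and~(\ref{eq:second}) to get
\[ \mathbb E[x+y]\le\frac12+\frac1{150}+\frac35\cdot\frac1{180}=\frac{51}{100}. \qedhere \]
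\end{proof}

The proof of Theorem~\ref{thm:exact} uses a single clique rather than an average over all of them. Assuming that the theorem fails, we find a clique on which $t$ averages more than $n/2$, and then contradict this by a weighted count of the cliques that meet it.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $t_j+t_{n+1-j}>n$, where by symmetry $j\le n+1-j$. Then $\theta=t_j-n/2$ is positive. Partition $V$ into the sets
\[ S=\{v:\,t(v)\ge n/2+\theta\},\qquad N=\{v:\,t(v)\le n/2-\theta\},\qquad R=V\setminus(S\cup N). \]
We have $|S|\ge j$. Also $|N|\le j-1$, because $t_{n+1-j}>n/2-\theta$. Thus $|S|>|N|$.

Call a clique of $\CC$ \emph{heavy} if it has no vertex in $N$ and at most one vertex in $R$. The values of $t$ on a heavy clique of order $k$ add up to more than $kn/2$. In particular, by~(\ref{eq:pair}), every heavy clique has order at least $3$.

A heavy clique exists. Otherwise, every clique at a given vertex $v\in S$ would contain a vertex of $N$ or two vertices of $R$. As these cliques meet only in $v$, we would get $t(v)\le|N|+|R|/2<n/2$, contrary to $v\in S$. Let $K=C_i$ be a heavy clique of smallest order, and let $k=|K|\ge3$. Then
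\begin{equation} \label{eq:heavy}
\sum_{v\in K}t(v)>\frac{kn}2.
\end{equation}

If a vertex $w\notin K$ is adjacent in $G$ to all of $K$, call the earliest of its $k$ edges to $K$ \emph{leading}. All other edges between $K$ and $V\setminus K$ are \emph{ordinary}. Each $w\notin K$ is incident with at most $k-1$ ordinary edges. Give an ordinary edge $vw$, where $v\in K$ and $w\notin K$, the charge
\[ c(vw)=\begin{cases}
1 & \textrm{if } w\in N,\\
1 & \textrm{if } w\in R \textrm{ and } v\in R,\\
1/2 & \textrm{if } w\in R \textrm{ and } v\in S,\\
1/(k-1) & \textrm{if } w\in S.
\end{cases} \]
Every ordinary edge has charge at least $1/(k-1)$. The total charge at a vertex $w\notin K$ is at most $k-1$ if $w\in N$, and at most $1$ if $w\in S$. If $w\in R$, it is at most $1+(k-2)/2=k/2$, since $|K\cap R|\le1$.

Let $C_p\ne K$ be a clique of $\CC$ that meets $K$, say in the vertex $v$. We claim that the ordinary edges of $C_p$ carry a total charge of at least $1$. There are two cases.

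\paragraph{Case 1.} No edge of $C_p$ is leading.

Here all the $|C_p|-1$ edges of $C_p$ at $v$ are ordinary. If $C_p$ has a vertex in $N$, one of these edges has charge $1$. If $C_p$ has two vertices in $R$, then either $v\in R$ and one of the edges has charge $1$, or $v\in S$ and two of them have charge $1/2$. Otherwise $C_p$ is heavy. Then $|C_p|\ge k$ by the choice of $K$, and its at least $k-1$ ordinary edges suffice.

\paragraph{Case 2.} Some edge of $C_p$ is leading.

Since $K$ is maximal in $G_i$, every leading edge has time less than $i$, and so $p<i$. Moreover, $p\le\ell$. This is clear if $i\le\ell$, and if $i>\ell$ it holds because $K$ is maximal in $G_{\ell+1}$ by~(b). Hence, by~(a), the clique $C_p$ has maximum order in $G_p$.

Let $L$ be the set of those $w\in C_p\setminus\{v\}$ for which $vw$ is leading. The pairs inside $K$ have time $i>p$, the pairs inside $L$ have time $p$, and the pairs between $K$ and $L$ have time at least $p$. So $K\cup L$ is a clique of $G_p$, and $k+|L|\le|C_p|$. Consequently $C_p$ has $|C_p|-1-|L|\ge k-1$ ordinary edges, which proves the claim.

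\medskip

The sum $\sum_{v\in K}t(v)$ equals $k$ plus the number of cliques $C_p\ne K$ that meet $K$. These cliques are edge-disjoint, so by the claim their number is at most the total charge. Therefore
\begin{align*}
\sum_{v\in K}t(v)&\le k+(k-1)|N|+|S\setminus K|+\frac k2|R\setminus K|\\
&\le(k-1)|N|+|S|+\frac k2|R|
=\frac{kn}2-\Bigl(\frac k2-1\Bigr)(|S|-|N|)<\frac{kn}2.
\end{align*}
This contradicts~(\ref{eq:heavy}). Hence $t_j+t_{n+1-j}\le n$ for every $j$, and summing over $j$ gives $2W(\CC)\le n^2$.
\end{proof}

\end{document}
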